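\documentclass{article}
\usepackage{amsmath,amssymb}

\def\rset{\mathbb{R}}
\def\zset{\mathbb{Z}}
\def\osc{\mathop{\mathrm{osc}}}
\def\eps{\varepsilon}
\def\pf{\par\noindent\textsc{Proof.} }
\def\epf{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On Periodic Solutions of a Forced Hamilton--Jacobi Equation
with an Arbitrary Continuous Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all continuous Hamiltonians for which the periodically forced
Hamilton--Jacobi equation in 1D has, for every continuous forcing and every
mean slope, a solution that is linear up to a continuous periodic function.
Neither convexity nor coercivity is needed. Such a solution is unique up to
a constant unless the effective Hamiltonian is locally affine with a
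rational slope.
\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}
   S_t + H_0(S_x) + U(t,x) = 0, \qquad (t,x)\in\rset^2,
\label{HJE}
\end{equation}
in which $H_0$ and $U$ are continuous and $U$ is periodic. Unless stated
otherwise, periods are equal to 1 in each variable. Solutions, subsolutions
and supersolutions are continuous and are understood in the viscosity
sense~\cite{CL}. We look for solutions of the form
\begin{equation}
   S^a(t,x) = ax - H(a)t + s^a(t,x), \qquad s^a \mbox{ periodic}.
\label{Sa}
\end{equation}
The following conditions will together be called assumptions~$(A)$:
\begin{itemize}
\item[$(A_1)$] $H_0$ is not affine.
\item[$(A_2)$] There is no rational $c$ for which $H_0(p)-cp$ is bounded on
$\rset$.
\item[$(A_3)$] There is no rational $c$ for which $H_0(p)-cp$ has a finite
limit as $p\to+\infty$ or as $p\to-\infty$.
\end{itemize}

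Sobolevski\u\i~\cite{S} constructed solutions~(\ref{Sa}) for a strictly
convex superlinear $H_0$, assuming that $H_0$ and $U$ are of class $C^1$ and
that $H_0'$ and $U_x$ are locally Lipschitzian. Our first result replaces
these hypotheses by a necessary and sufficient condition.
\medskip
\par\noindent\textbf{Theorem I}
\emph{Let $H_0$ be continuous. Equation~(\ref{HJE}) has a solution of the
form~(\ref{Sa}) for every continuous periodic $U$ and every $a\in\rset$ if
and only if $H_0$ satisfies assumptions~$(A)$. In that case $H(a)$ is
uniquely determined, is continuous in $a$, and satisfies}
\begin{equation}
   \min U \le H(a)-H_0(a) \le \max U .
\label{est}
\end{equation}
\emph{For given $U$ and $a$, the functions $s^a$ with $s^a(0,0)=0$ form a
compact set in the uniform norm.}
\medskip

Assumptions~$(A)$ hold for every superlinear function and also for $p^3$,
$p\sin p$ and $\log(1+p^2)$. They hold for $c|p|$ and for $c\sqrt{1+p^2}$
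exactly when $c$ is irrational. They hold for $cp+G(p)$ whenever $c$ is
irrational and $G$ is continuous, bounded and nonconstant. Thus an
arbitrarily small bump on the graph of $cp$ removes the small divisor
obstruction of the linear equation, even when $c$ is a Liouville number.

The second theorem of~\cite{S} states that $s^a$ is unique up to a constant
if the minimizing trajectories have an irrational rotation number. A
nonconvex $H_0$ has no minimizing trajectories, so we state the condition in
terms of the effective Hamiltonian $H$. We write $\osc u=\max u-\min u$.
\medskip
\par\noindent\textbf{Theorem II}
\emph{Let $H_0$ satisfy assumptions~$(A)$ and let $U$ be continuous and
periodic. Suppose that two solutions~(\ref{Sa}) with the same $a$ satisfy
$d=\osc(s^a_1-s^a_2)>0$. Then there is an irreducible fraction $m/q$,
$q\ge1$, such that}
\begin{equation}
   H(a') = H(a) + \frac mq\,(a'-a) \qquad\mbox{\emph{for} } |a'-a|\le qd .
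\label{lock}
\end{equation}
\emph{Hence $s^a$ is unique up to an additive constant unless $H$ is affine
with a rational slope in a neighborhood of $a$. In particular, it is unique
if $H'(a)$ exists and is irrational.}
\medskip

Sections~2--5 contain the auxiliary estimates. The two halves of theorem~I
are proved in sections~6 and~7, and theorem~II in section~8. In section~9 we
recover the uniqueness theorem of~\cite{S} and show that the radius $qd$
in~(\ref{lock}) is optimal.

For convex Hamiltonians, solutions~(\ref{Sa}) were also studied by Jauslin,
Kreiss and Moser~\cite{JKM} and by E~\cite{E}; the large time behavior is
described in~\cite{BR}. Nonconvex coercive equations that do not depend on
time were treated in~\cite{LPV}. With time dependence, continuous periodic
solutions are obtained from regularity estimates that require structure or
growth conditions~\cite{BS}, for instance superlinear power
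growth~\cite{CC}. Barles~\cite{B}, following Imbert and Monneau~\cite{IM},
covers $H_0(p)\ge C_1|p|-C_2$ with $C_1>0$ and $U$ Lipschitzian in $t$, but
obtains sub- and supersolutions that may be discontinuous. The example
$c|p|$ shows that in this class continuity depends on arithmetic.
Nonresonance conditions for the convergence of time averages, a weaker
property than the existence of~(\ref{Sa}), were given by Arisawa and
Lions~\cite{AL} and by Cardaliaguet~\cite{C}. Solvability of the stationary
problem for a class of bounded Hamiltonians is characterized in~\cite{HNN}.
We know of no earlier necessary and sufficient condition for~(\ref{HJE}),
and of no published version of theorem~II without convexity.

Several tools have antecedents. A two-point quantity like our $J(k)$ appears
in~\cite{B}. Tripling of variables is the usual way to prove
semiconcavity~\cite{IL}; here it is used to detect second differences of
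$H_0$. The role of a limit of $H_0$ at infinity in the persistence of jumps
was found for $U=0$ and bounded $H_0$ by Bertsch, Smarrazzo, Terracina and
Tesei~\cite{BSTT}. The gluing in section~8 is a nonvariational counterpart
of the relation between flat pieces of $H$ and gaps in the Aubry
set~\cite{M,Ma}.

\section{Consequences of the maximum principle}

Put $M=\osc U$ and
$\mu(\delta)=\max\{|U(t,x)-U(t,y)| : t\in\rset,\ |x-y|\le\delta\}$. Then
$\mu\le M$ and $\mu(\delta)\to0$ as $\delta\to0$. The lemmas of this section
are standard. We include proofs because $H_0$ is merely continuous.

\begin{lm}
Let $\alpha_1,\dots,\alpha_n$ be nonzero numbers and let $K_i$, $f_i$ be
continuous. Let $u_i$ be a subsolution (if $\alpha_i>0$) or a supersolution
(if $\alpha_i<0$) of $u_t+K_i(u_x)+f_i(t,x)=0$. Suppose that $\Psi$ is of
class $C^1$ and that the restriction of
$$
   \Phi=\sum_i\alpha_iu_i(t,x_i)-\Psi(t,x_1,\dots,x_n)
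$$
to the half-space $t\le\bar t$ has a local maximum at a point with
$t=\bar t$. Then at this point
\begin{equation}
   \Psi_t+\sum_i\alpha_i\bigl[K_i(\Psi_{x_i}/\alpha_i)+f_i(t,x_i)\bigr]\le0 .
\label{mp}
\end{equation}
\label{l:mp}
\end{lm}
\pf Adding to $\Psi$ the squared distance from the point, we make the
maximum strict. Suppose first that it is a local maximum in the whole space.
As $N\to\infty$, the function
$$
   \sum_i\alpha_iu_i(t_i,x_i)-\Psi(t,x_1,\dots,x_n)-N\sum_i(t_i-t)^2
$$
has local maxima that converge to the given point, with $t_i\to\bar t$. Put
$\theta_i=2N(t_i-t)$ at such a maximum. Variation of $t$ gives
$\Psi_t=\sum\theta_i$. Variation of $(t_i,x_i)$ gives
$\theta_i+\alpha_i[K_i(\Psi_{x_i}/\alpha_i)+f_i(t_i,x_i)]\le0$. Summing and
passing to the limit, we get~(\ref{mp}).

In the general case $\Phi-\eta/(\bar t-t)$ has local maxima in $t<\bar t$
that converge to the given point as $\eta\downarrow0$. The new term adds a
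positive quantity to $\Psi_t$, so~(\ref{mp}) again holds in the limit.
\epf

\begin{lm}
Let $g$ be continuous and periodic and let $u$ be a periodic subsolution of
$u_t+cu_x=g$. Then for $T>0$
$$
   u(t_0+T,x_0+cT)-u(t_0,x_0)\le\int_0^Tg(t_0+\tau,x_0+c\tau)\,d\tau .
$$
Supersolutions satisfy the opposite inequality.
\label{l:line}
\end{lm}
\pf We may take $t_0=x_0=0$. For $\eta>0$, maximize
$u-\int_0^tg(\tau,c\tau)\,d\tau-\eta t-N(x-ct)^2$ over $[0,T]\times\rset$.
At a maximum, $N(x-ct)^2$ is bounded independently of $N$. If $t>0$ there,
lemma~\ref{l:mp} gives $\eta+g(t,ct)-g(t,x)\le0$, which is false for large
$N$. So the maximum is attained at $t=0$. Now let $N\to\infty$ and
$\eta\to0$. For a supersolution, consider $-u$.
\epf

\begin{lm}
Let $u$ be a subsolution of $u_t+K(u_x)+f=0$ with continuous $K$, $f$. Let
$\psi\in C^1(\rset)$ satisfy $K(\psi')+f\ge-C$, and let $u-\psi\to-\infty$
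as $|x|\to\infty$, uniformly in $t$. If $u(t_0,\cdot)\le\psi$, then
$u(t,x)\le\psi(x)+C(t-t_0)$ for $t\ge t_0$.
\label{l:bar}
\end{lm}
\pf For $C'>C$ the function $u-\psi-C'(t-t_0)$ attains its maximum over
$[t_0,t_1]\times\rset$. By lemma~\ref{l:mp} it does so only at $t=t_0$.
\epf

The function $ax-ht+s$ solves~(\ref{HJE}) if and only if
\begin{equation}
   s_t+H_0(a+s_x)+U=h .
\label{cell}
\end{equation}

\begin{lm}
If~(\ref{cell}) has a periodic subsolution for $h=h_1$ and a periodic
supersolution for $h=h_2$, then $h_2\le h_1$. Hence a periodic solution
exists for at most one value $h=H(a)$, and this value satisfies~(\ref{est}).
If $H(a)$ exists for all $a$, then $H$ is continuous.
\label{l:comp}
\end{lm}
\pf Let $u_1$ be a periodic subsolution for $(a_1,h_1)$ and $u_2$ a periodic
supersolution for $(a_2,h_2)$. At a maximum of $u_1(t,x)-u_2(t,y)-N(x-y)^2$
we have $N(x-y)^2\le\min\{\osc u_1,\osc u_2\}$. Lemma~\ref{l:mp} gives
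$$
   h_2-h_1\le|H_0(a_1+p)-H_0(a_2+p)|+\mu(|x-y|),\qquad p=2N(x-y).
$$
For $a_1=a_2$ and $N\to\infty$ this is the first claim. Comparison with the
zero function gives~(\ref{est}). For two solutions and $C=\osc s^a$ we get
$$
   |H(a')-H(a)|\le\max_{|p|\le2\sqrt{NC}}|H_0(a'+p)-H_0(a+p)|
   +\mu\bigl(\sqrt{C/N}\bigr).
$$
Let $a'\to a$ and then $N\to\infty$.
\epf

\section{The discounted equation}

Fix $a$ and $U$ and put $K(p)=H_0(a+p)$. Each of assumptions~$(A)$ holds for
$K$ if and only if it holds for $H_0$. For $\lambda\ge0$, a periodic
function $s$ is called \emph{a $\lambda$-solution} if for some $h\in\rset$
it solves
\begin{equation}
   s_t+K(s_x)+f=0,\qquad f=\lambda s-h+U .
\label{disc}
\end{equation}
We use the following theorem of Crandall and Lions~\cite{CL}: if
$\mathcal H$ is continuous on $\rset^n$ and $g$ is bounded and uniformly
continuous, then $u+\mathcal H(Du)=g$ has a unique bounded uniformly
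continuous solution. With $n=2$ it provides a solution of~(\ref{disc}) for
$h=0$ and every $\lambda>0$. This solution is periodic by uniqueness.

Testing~(\ref{disc}) with constants at the extreme points of $s$, we find
$-\max U\le\lambda s-h+K(0)\le-\min U$. Therefore every $\lambda$-solution
satisfies
\begin{equation}
   |f|\le B_0:=|K(0)|+M .
\label{fb}
\end{equation}
Since $\lambda\ge0$, it also satisfies
\begin{equation}
   f(t,x)-f(t,y)\ge-\mu(|x-y|)\qquad\mbox{if } s(t,x)\ge s(t,y).
\label{fm}
\end{equation}

For a $\lambda$-solution $s$ and $k\in\rset$ define
\begin{gather*}
   D_k(t,x,y)=s(t,x)-s(t,y)-k(x-y),\\
   J(k)=\max\{D_k(t,x,y): k(x-y)\ge0\},\qquad R=J(0).
\end{gather*}
Thus $R$ is the largest oscillation of $s$ in $x$. By periodicity the
maximum is attained with $|x-y|\le1$. Consequently
\begin{equation}
   0\le J(l)\le J(k)\le J(l)+|k-l|
   \qquad\mbox{if } 0\le k\le l \mbox{ or } l\le k\le0 .
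\label{J}
\end{equation}
Our aim is to show that $J(k)$ is small for large $|k|$, uniformly as
$\lambda\to0$.

We shall use two changes of variables, both of which preserve
assumptions~$(A)$ and $\mu$. \emph{The reflection} replaces $s$, $K$, $U$ by
$s(t,-x)$, $K(-p)$, $U(t,-x)$; it turns $J(k)$ into $J(-k)$. \emph{The sign
change} replaces $s$, $K$, $U$, $h$ by $-s(t,-x)$, $-K(p)$, $-U(t,-x)$,
$-h$. It preserves $J$ and reverses the sign of the second difference
$$
   \Delta(k,l)=K(k)+K(l)-2K\Bigl(\frac{k+l}2\Bigr).
$$

\begin{lm}[cf.~\cite{Hy}]
If $\Delta$ is bounded on $\rset^2$, then $K(p)-cp$ is bounded for some
$c\in\rset$. If $\Delta(k,l)\to0$ as $k,l\to+\infty$, then $K(p)-cp$ has a
finite limit as $p\to+\infty$ for some $c\in\rset$.
\label{l:hy}
\end{lm}
\pf Let $|\Delta(k,l)|\le\eta$ for $k,l\ge r$ and put $g(u)=K(r+u)-K(r)$,
$u\ge0$. Then $|g(2u)-2g(u)|\le\eta$. Hence $2^{-n}g(2^nu)$ converges
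uniformly to a continuous function $g_\infty$ with $|g-g_\infty|\le\eta$.
The second differences of $g_\infty$ vanish and $g_\infty(0)=0$, so
$g_\infty(u)=cu$. The number $c=\lim_{p\to+\infty}K(p)/p$ does not depend on
$r$, and the second claim follows from the Cauchy criterion. For the first
claim, use the same argument with $r=0$ and $u\in\rset$.
\epf

\section{A three-point functional}

Given a $\lambda$-solution $s$ and $k,l\in\rset$, consider
$$
   F(t,x,y,z)=D_k(t,x,y)+D_l(t,x,z)
$$
on the set where $k(x-y)\ge0$ and $l(x-z)\ge0$. By periodicity $F$ attains
its maximum.

\begin{lm}
Let $(t,x,y,z)$ be a maximum point of $F$. Then $|k||x-y|\le R$ and
$|l||x-z|\le R$. If $y\ne x$ and $z\ne x$, then
$$
   -\Delta(k,l)\le\mu(|x-y|)+\mu(|x-z|).
$$
\label{l:three}
\end{lm}
\pf Both terms of $F$ are nonnegative at the maximum, because either of $y$,
$z$ can be replaced by $x$. This gives the first claim and shows that
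$s(t,x)\ge s(t,y)$ and $s(t,x)\ge s(t,z)$. If $y\ne x$ and $z\ne x$, the
constraints hold in a whole neighborhood of the point. Apply
lemma~\ref{l:mp} with weights $2,-1,-1$ and $\Psi=k(x-y)+l(x-z)$. We obtain
$$
   2K\Bigl(\frac{k+l}2\Bigr)-K(k)-K(l)+2f(t,x)-f(t,y)-f(t,z)\le0 ,
$$
and it remains to use~(\ref{fm}).
\epf

\begin{prop}
Every $\lambda$-solution has the following properties.

(i) If $|\Delta(k,l)|>2M$, then $R\le|k|+|l|$.

(ii) Let $0<k<l$ or $l<k<0$. If $|\Delta(k,l)|>2\mu(R/|k|)$, in particular
if $|\Delta(k,l)|>2M$, then $J(l)\le J(k)/2$.
\label{p:half}
\end{prop}
\pf After the sign change we may assume $\Delta(k,l)<0$. In both cases
lemma~\ref{l:three} forces $y=x$ or $z=x$ at a maximum of $F$. Hence
$$
   \max F\le\max\{J(k),J(l)\}\le R .
$$
For~(i), choose $t$ with $\osc s(t,\cdot)=R$. Let $x$ be a maximum point of
$s(t,\cdot)$, and let $y$, $z$ be minimum points within distance 1 of $x$ on
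the permitted sides. Then $F\ge2R-|k|-|l|$, which gives~(i).

In case~(ii) the two constraints coincide and $D_k\ge D_l$ where they hold.
Taking $y=z$ we get $\max F\ge2J(l)$, while $\max\{J(k),J(l)\}=J(k)$.
\epf

\section{Rough solutions}

Proposition~\ref{p:half} is not enough when $\Delta$ is small. In that case
we shall see that an irrational drift spreads any large increment of $s$
over the whole torus, and that the equation forbids this. Call $s$
\emph{$(\eps,\delta)$-rough} if, for every $t$, the oscillation of
$s(t,\cdot)$ on every closed interval of length $\delta$ is at least $\eps$.

If $K(p)=cp+G(p)$ with bounded $G$, then lemma~\ref{l:line} and~(\ref{fb})
give
\begin{equation}
   |s(t+\tau,x+c\tau)-s(t,x)|\le\Lambda|\tau|,\qquad \Lambda=B_0+\sup|G| .
\label{lip}
\end{equation}

\begin{prop}
Assume $(A_1)$ and $(A_2)$. For every $\eps>0$ there are $\delta>0$ and
$\lambda_0>0$ such that no $\lambda$-solution with $\lambda\le\lambda_0$ is
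$(\eps,\delta)$-rough.
\label{p:rough}
\end{prop}
\pf \emph{Case 1: $\Delta$ is unbounded.} After the sign change we can fix
$k$, $l$ with $\Delta(k,l)<-2M$. Let $(|k|+|l|)\delta<\eps$ and suppose that
$s$ is $(\eps,\delta)$-rough. On either side of a maximum point of
$s(0,\cdot)$, within distance $\delta$, there is a point where $s(0,\cdot)$
is smaller by at least $\eps$. Hence
\begin{equation}
   \max F\ge\eps-\min\{|k|,|l|\}\,\delta>\max\{|k|,|l|\}\,\delta .
\label{Flow}
\end{equation}

Let $(t,x,y,z)$ be a maximum point of $F$. By lemma~\ref{l:three}, $y=x$ or
$z=x$. Since $k$ and $l$ play symmetric roles, let $z=x$. Let $I$ be a
closed interval of length $\delta$ with endpoint $x$ such that
$l(x-\zeta)\ge0$ for $\zeta\in I$. Maximality in $z$ gives
$D_l(t,x,\zeta)\le0$, and so
$$
   s(t,\zeta)\ge s(t,x)-|l|\delta,\qquad\zeta\in I .
$$
If $y$ belonged to $I$, we would have $\max F=D_k(t,x,y)\le|l|\delta$,
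contrary to~(\ref{Flow}). Thus all of $I$ lies on the same side of $y$ as
$x$. By roughness there is $x'\in I$ with
$s(t,x')\ge s(t,x)-|l|\delta+\eps$. The point $(t,x',y,x')$ satisfies the
constraints, and
$$
   F(t,x',y,x')\ge F(t,x,y,x)+\eps-(|k|+|l|)\delta>\max F,
$$
which is absurd.

\emph{Case 2: $\Delta$ is bounded.} By lemma~\ref{l:hy}, $K(p)=cp+G(p)$ with
bounded $G$. The number $c$ is irrational by~$(A_2)$, and $G$ is nonconstant
by~$(A_1)$. Fix $k$, $l$ with $G(k)-G(l)=5\eta>0$. Let $\bar U$ be the mean
value of $U$. Approximating $U-\bar U$ by a trigonometric polynomial of zero
mean and using the irrationality of $c$, we find a trigonometric polynomial
$\phi$ with
$$
   |\phi_t+c\phi_x-U+\bar U|\le\eta .
$$
Let $C>0$ be a common bound for $|\phi|$, $|\phi_x|$, $|\phi_t+c\phi_x|$,
$|k|$ and $|l|$. Put $\tau=\eps/(2\Lambda+2C)$, and let $\delta\le1$ satisfy
$3C\delta<\min\{\eps/2,\eta\tau\}$.

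Suppose that $s$ is $(\eps,\delta)$-rough. Let $w=s+\phi$ attain its maximum
$w_0$ at $(t_0,x_0)$. By roughness there are
$-\delta\le\xi_-<0<\xi_+\le\delta$ with
$w(t_0,x_0+\xi_\pm)\le w_0-\eps+C\delta$. Write $\xi=x-x_0-c(t-t_0)$. On the
parallelogram $t_0-\tau\le t\le t_0$, $\xi_-\le\xi\le\xi_+$ consider
$$
   \Phi=s(t,x)+\phi\bigl(t,x_0+c(t-t_0)\bigr)-k\xi+\eta(t-t_0).
$$
We have $\Phi(t_0,x_0)=w_0$ and $\Phi\le w+\eta(t-t_0)+2C\delta$. On the
bottom side this gives $\Phi\le w_0-\eta\tau+2C\delta<w_0$. On the lateral
sides, (\ref{lip}) and the choice of $\tau$ give
$\Phi\le w_0-\eps/2+3C\delta<w_0$. So lemma~\ref{l:mp} applies at a maximum
point $(t_1,x_1)$ of $\Phi$. It yields
$$
   -(\phi_t+c\phi_x)(t_1,x_1-\xi)-\eta+G(k)+U(t_1,x_1)
   +\lambda s(t_1,x_1)-h\le0 .
$$
From $\Phi(t_1,x_1)\ge w_0$ we get $s(t_1,x_1)\ge\max s-3C$. Therefore
$$
   G(k)+\bar U+\lambda\max s-h\le2\eta+\mu(\delta)+3C\lambda .
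$$
Repeat the argument after the sign change, with $l$ in place of $k$ and
$-\phi(t,-x)$ in place of $\phi$. The result is
$$
   -G(l)-\bar U-\lambda\min s+h\le2\eta+\mu(\delta)+3C\lambda .
$$
Adding the two inequalities gives $\eta\le2\mu(\delta)+6C\lambda$, which is
false for small $\delta$ and $\lambda$.
\epf

Lines of irrational slope $c$ are dense in the torus. We use this in the
following form.
\begin{itemize}
\item[$(*)$] For every $\delta>0$ there is $T>0$ such that each segment
$\{(t_0-\tau,x_0-c\tau):0\le\tau\le T\}$ meets, modulo $\zset^2$, each set
$\{t\}\times I$, where $I$ is an interval of length $\delta$.
\end{itemize}
\par\noindent\textbf{Corollary}
\emph{Assume $(A_1)$ and $(A_2)$. There are $R_0>0$ and $\lambda_0>0$ such
that $R\le R_0$ for all $\lambda$-solutions with $\lambda\le\lambda_0$.}
\medskip
\pf If $\Delta$ is unbounded, use proposition~\ref{p:half}(i).
Otherwise~(\ref{lip}) holds with an irrational $c$. Take $\delta$,
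$\lambda_0$ from proposition~\ref{p:rough} for $\eps=1$, and $T$ from~$(*)$.
Each set $\{t\}\times I$ with $I$ of length $\delta$ contains a point where
$s\ge\max s-\Lambda T$ and a point where $s\le\min s+\Lambda T$. Since $s$
is not $(1,\delta)$-rough, $R\le\osc s<1+2\Lambda T$.
\epf

\begin{prop}
Suppose that $G(p)=K(p)-cp$ has a finite limit as $p\to+\infty$, where $c$
is irrational. For all $\eps,\delta,R_0>0$ there is $k>0$ such that every
$\lambda$-solution with $R\le R_0$ and $J(k)\ge2\eps$ is
$(\eps,5\delta)$-rough.
\label{p:spread}
\end{prop}
\pf Take $T$ from~$(*)$ and put $\eta=\eps/T$. Choose $k\ge R_0/\delta$ so
large that
\begin{equation}
   |G(k+\beta)-G(k)|+\mu(R_0/k)<\eta\qquad\mbox{for }|\beta|\le2R_0/\delta .
\label{kbig}
\end{equation}
Let $D_k(t_0,x_0,y_0)\ge2\eps$ with $y_0\le x_0$, and write
$\xi=x-x_0-c(t-t_0)$. Fix $t_1\in[t_0-T,t_0]$ and maximize
$$
   D_k(t,x,y)-R_0\xi^2/\delta^2-\eta(t-t_1)
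$$
over $t_1\le t\le t_0$, $y\le x$. The maximum is attained and is at least
$\eps$. At a maximum point we therefore have
$$
   s(t,x)-s(t,y)\ge\eps,\qquad 0<x-y\le R_0/k\le\delta,\qquad|\xi|\le\delta .
$$
If $t>t_1$, then lemma~\ref{l:mp} and~(\ref{fm}) give
$\eta+G(k+\beta)-G(k)\le\mu(R_0/k)$ with $\beta=2R_0\xi/\delta^2$. This
contradicts~(\ref{kbig}), so $t=t_1$.

Thus for every $t_1\in[t_0-T,t_0]$ the function $s(t_1,\cdot)$ oscillates by
at least $\eps$ within distance $2\delta$ of $x_0+c(t_1-t_0)$. Given any
time and any interval of length $5\delta$, apply~$(*)$ to the middle fifth
of the interval.
\epf

\section{Proof of theorem~I: sufficiency}

\begin{prop}
Under assumptions~$(A)$, for every $\eps>0$ there are $k>0$ and
$\lambda_0>0$ such that $J(k)\le\eps$ and $J(-k)\le\eps$ for all
$\lambda$-solutions with $\lambda\le\lambda_0$.
\label{p:main}
\end{prop}
\pf In view of~(\ref{J}) and the reflection, it is enough to estimate $J(k)$
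for $k>0$. By the corollary to proposition~\ref{p:rough} we may assume
$R\le R_0$.

Suppose that $K(p)-cp$ has a finite limit as $p\to+\infty$ for some $c$.
Then $c$ is irrational by~$(A_3)$. Proposition~\ref{p:rough} provides
$\delta$ and $\lambda_0$ that exclude $(\eps/2,5\delta)$-roughness.
Proposition~\ref{p:spread} then provides $k$ with $J(k)<\eps$.

If there is no such $c$, lemma~\ref{l:hy} gives $\eta>0$ and numbers
$0<k_1<l_1<k_2<l_2<\dots$ with $|\Delta(k_n,l_n)|\ge\eta$ and
$2\mu(R_0/k_1)<\eta$. By proposition~\ref{p:half}(ii) and~(\ref{J}),
$J(k_{n+1})\le J(l_n)\le J(k_n)/2$. Hence $J(l_n)\le2^{-n}R_0$.
\epf

Let $\eps$, $k$, $\lambda_0$ be as in proposition~\ref{p:main} and let $s$
be a $\lambda$-solution with $\lambda\le\lambda_0$. Then
$|s(t,x)-s(t,y)|\le\eps+k|x-y|$. Apply lemma~\ref{l:bar} with
$$
   \psi(x)=s(t_0,x_0)+\eps+k\sqrt{(x-x_0)^2+\rho^2},\qquad
   C=B_0+\max_{|p|\le k}|K(p)|,
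$$
and let $\rho\to0$. Doing the same after the sign change, we obtain
\begin{equation}
   |s(t,x)-s(t_0,x_0)|\le\eps+k|x-x_0|+C|t-t_0| .
\label{mod}
\end{equation}

Let $s_n$ solve~(\ref{disc}) with $h=0$ and $\lambda=1/n$. For each $\eps$,
all but finitely many $s_n$ satisfy~(\ref{mod}), so the sequence is
equicontinuous. The numbers $-s_n(0,0)/n$ are bounded by~(\ref{fb}). Along a
subsequence they converge to some $h$, and $s_n-s_n(0,0)$ converges
uniformly to a periodic function $s^a$. By the stability of viscosity
solutions, $s^a$ solves~(\ref{cell}).

The statements about $H(a)$ are contained in lemma~\ref{l:comp}. Compactness
follows from stability and from~(\ref{mod}) with $\lambda=0$.

\section{Proof of theorem~I: necessity}

\emph{Suppose that $(A_2)$ fails}, so that $|H_0(p)-cp|\le B$ with $c=m/q$.
Take $U=(B+1)\cos2\pi(qx-mt)$. A periodic solution of~(\ref{cell})
satisfies, in the viscosity sense,
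$$
   h-ca-U-B\le s_t+cs_x\le h-ca-U+B .
$$
Apply lemma~\ref{l:line} with $T=q$, so that the increment of $s$ vanishes.
A line on which $U=B+1$ gives $h-ca\ge1$. A line on which $U=-B-1$ gives
$h-ca\le-1$. So there is no solution for any $a$.

\medskip
\emph{Suppose that $(A_2)$ holds and $(A_1)$ fails.} Then $H_0$ is affine
with an irrational slope $c$. Choose integers $0<q_1<q_2<\dots$ and $m_n$
with $|q_nc-m_n|\le2^{-n}$, and put
$$
   U=\sum_{n\ge1}2^{-n}\cos2\pi(q_nx-m_nt).
$$
By lemma~\ref{l:line}, a periodic solution $s$ of~(\ref{cell}) has the
derivative $h-H_0(a)-U$ along the vector $(1,c)$. Its Fourier coefficient at
$e^{2\pi i(q_nx-m_nt)}$ therefore has modulus
$2^{-n-1}/(2\pi|q_nc-m_n|)\ge1/(4\pi)$. This contradicts the
Riemann--Lebesgue lemma.

\medskip
The remaining case is covered by the next statement.

\begin{prop}
If $(A_2)$ holds and $(A_3)$ fails, then there is a continuous periodic $U$
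such that~(\ref{cell}) has no periodic solution for any $a$ in a certain
half-line.
\label{p:nec}
\end{prop}
\pf After the reflection we may assume that $G(p)=H_0(p)-cp-b\to0$ as
$p\to+\infty$, where $c=m/q$, $q\ge1$. By~$(A_2)$, $G$ is unbounded. For
$c'\ne0$ the function $G(p)-c'p$ is unbounded as well. So the second
differences of $G$ are unbounded by lemma~\ref{l:hy}.

\emph{Step 1: the forcing.} Choose $r$ such that $G$ does not vanish
identically on $[r,\infty)$. Let $g_-$ and $g_+$ be its infimum and supremum
there. Then $g_-\le0\le g_+$ and $g_-<g_+$. If $g_\pm\ne0$, this value is
attained at some $p_\pm\ge r$. Since $G\to0$ at $+\infty$, there is a
continuous function $\kappa\colon(0,\infty)\to[1,\infty)$ such that
\begin{equation}
   |G(p)|\ge\delta\quad\mbox{implies}\quad p\le\kappa(\delta).
\label{kappa}
\end{equation}
Choose $\gamma>0$ so that the increasing function
$v\mapsto\gamma\int_{-g_+}^vdu/\kappa(|u|)$ maps $[-g_+,-g_-]$ onto
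$[0,1/(2q)]$. Let $V$ be its inverse, extended to an even function of period
$1/q$. Then $V$ is continuous, $\min V=-g_+$ and $\max V=-g_-$. It has at
least one and at most $2q$ zeros in $[0,1)$, and
$$
   L:=\int_0^1\kappa(|V(y)|)\,dy=2q\gamma(g_+-g_-)<\infty .
$$
The function $U(t,x)=V(x-ct)$ is periodic.

Fix $p_1<p_2$ with $|G(p_1)+G(p_2)-2G((p_1+p_2)/2)|>2\osc V$, and put
$d_0=p_2-p_1$. Let $a$ exceed $p_2$ and those of $p_\pm$ that are defined.
Suppose that $s$ is a periodic solution of~(\ref{cell}). We shall bound $a$
from above. The function $\Sigma(t,y)=ay+s(t,y+ct)$ has period $q$ in $t$
and solves
$$
   \Sigma_t+G(\Sigma_y)+V(y)=\hat h,\qquad\hat h=h-ca-b .
$$
By~(\ref{est}), $|\hat h-G(a)|\le\max|V|$.

\emph{Step 2: if $g_+>0$, then $\hat h\ge0$; if $g_-<0$, then $\hat h\le0$.}
Let $g_+>0$ and $\eta>0$. Take a smooth function $u\ge p_+$ of period $1/q$
and mean value $a$ that equals $p_+$ outside the nonempty open set
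$\{V>-g_--\eta\}$. Outside this set $G(u)+V\ge g_+-g_+=0$. Inside it
$G(u)+V\ge-\eta$. Hence $\int_0^{x-ct}(u(y)-a)\,dy$ is a periodic
supersolution of~(\ref{cell}) with right-hand side $ca+b-\eta$.
Lemma~\ref{l:comp} gives $\hat h\ge-\eta$, and $\eta$ is arbitrary.

If $g_-<0$, take instead $u\ge p_-$ equal to $p_-$ outside
$\{V<-g_++\eta\}$. Then $G(u)+V\le\eta$, and $\hat h\le0$ in the same way.

\emph{Step 3: the oscillation of $\Sigma$ in time.} Put $k=p_2-a$ and
$l=p_1-a$, so that $l<k<0$. Proposition~\ref{p:half}(ii), which does not use
assumptions~$(A)$, and~(\ref{J}) give $2J(l)\le J(k)\le J(l)+d_0$. Thus
$J(l)\le d_0$, that is,
$$
   \Sigma(t,y')-\Sigma(t,y)\ge p_1(y'-y)-d_0\qquad\mbox{for }y'\ge y .
$$
Fix $(t_0,y_0)$. For sufficiently large $P>a$ we have
$$
   \Sigma(t_0,y)\le\Sigma(t_0,y_0)+d_0+\max\{p_1(y-y_0),P(y-y_0)\}.
$$
For $y\le y_0$ this is the preceding inequality. For $y\ge y_0$ it holds
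because $s$ is continuous and bounded.

Mollify the convex function on the right with an even nonnegative kernel.
The result $\psi$ still majorizes $\Sigma(t_0,\cdot)$ and satisfies
$\psi'\ge p_1$. Also $\Sigma-\psi\to-\infty$ as $|y|\to\infty$, since
$p_1<a<P$. So lemma~\ref{l:bar} applies with
$C=2\sup_{p\ge p_1}|G(p)|+2\max|V|$, a constant independent of $a$ and $P$.
Removing the mollification, we get
$\Sigma(t,y_0)\le\Sigma(t_0,y_0)+d_0+C(t-t_0)$ for $t\ge t_0$. The
continuous functions $\overline w(y)=\max_t\Sigma(t,y)$ and
$\underline w(y)=\min_t\Sigma(t,y)$ therefore satisfy
\begin{equation}
   0\le\overline w-\underline w\le d_0+Cq .
\label{ww}
\end{equation}

\emph{Step 4: the increments of $\Sigma$ in space.} We recall that a
continuous function $g$ on an open interval is nonincreasing if $\phi'\le0$
at every local maximum of $g-\phi$, for all $\phi\in C^1$. Indeed, if
$y<y'<y''$ and $g(y)<g(y')$, then for small $\eta>0$ the function
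$g(\zeta)-\eta/(y''-\zeta)$ has a local maximum in $(y,y'')$. Applying this
to $-g(-\zeta)$ gives the same criterion with minima in place of maxima.

Let $y_1<y_2$ be consecutive zeros of $V$. Suppose that $V>0$ between them.
Then $g_-<0$, so $\hat h\le0$. A local maximum of $\overline w-\phi$ in
$(y_1,y_2)$ comes from a local maximum of $\Sigma-\phi$. There
$G(\phi')\le\hat h-V\le-|V|$, and $\phi'\le\kappa(|V|)$ by~(\ref{kappa}).
The criterion above gives
$$
   \overline w(y_2)-\overline w(y_1)\le\int_{y_1}^{y_2}\kappa(|V|)\,dy .
$$
Suppose now that $V<0$ between the zeros. Then $\hat h\ge0$, and
$G(\phi')\ge\hat h-V\ge|V|$ at local minima of $\underline w-\phi$. So the
same estimate holds for $\underline w$. By~(\ref{ww}) it holds for
$\overline w$ with the additional term $d_0+Cq$.

Finally, $\overline w(y+1)-\overline w(y)=a$. Summing over a unit interval
that starts at a zero of $V$, we find $a\le L+2q(d_0+Cq)$. The right-hand
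side does not depend on $a$.
\epf

Theorem~I is proved.

\section{Proof of theorem~II}

Write $h=H(a)$, $S_i=ax-ht+s^a_i$ and $v=s^a_1-s^a_2$. Fix numbers
$\min v<\sigma_-<\sigma_+<\max v$. We say that a closed curve on the torus
$\rset^2/\zset^2$ has \emph{class} $(q,m)$ if along its lift $t$ increases
by $q$ and $x$ by $m$.

\begin{lm}
Each of the subsets $\{v>\sigma_+\}$ and $\{v<\sigma_-\}$ of the torus
contains a simple closed polygonal curve whose class has $q\ne0$.
\label{l:curve}
\end{lm}
\pf By symmetry it is enough to treat the first set. Take
$\sigma\in(\sigma_+,\max v)$. On the cylinder $\rset\times(\rset/\zset)$,
let $\Omega$ be the component of $\{v>\sigma\}$ that contains a maximum
point $(t_0,x_0)$ of $v$. We claim that $t$ is unbounded from below on
$\Omega$.

Suppose that $t\ge t_1$ on $\Omega$. Then $Q=\bar\Omega\cap\{t\le t_0\}$ is
compact and $v=\sigma$ on $Q\setminus\Omega$. For small $\eta>0$, all
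maximum points of $v-\eta(t-t_1)$ on $Q$ thus lie in $\Omega$. Maximize
$$
   s^a_1(t,x)-s^a_2(t,x-\xi)-N\xi^2-\eta(t-t_1)
$$
over $(t,x)\in Q$, $\xi\in\rset$. At a maximum, $\xi\to0$ as $N\to\infty$,
and $(t,x)\in\Omega$ for large $N$. Lemma~\ref{l:mp} then gives
$\eta\le\mu(|\xi|)$, which is false for large $N$. The claim follows.

Hence $\Omega$ contains points $(t_0-j,x_j)$ for all $j=0,1,\dots$ By
compactness of the circle, two of the $x_j$ are so close that
$v(t_0,\cdot)>\sigma_+$ on the short arc between them. Join the two points
by a path in $\Omega$, project it to the torus and close it with this arc.
We obtain a loop in $\{v>\sigma_+\}$ whose class has $q\ne0$. Approximate it
by a polygon in general position and split the polygon at its
self-intersections into simple closed curves. Their classes add up to the
class of the loop, so one of them has $q\ne0$.
\epf

Denote these curves by $\Gamma_+$ and $\Gamma_-$. They are disjoint, simple
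and noncontractible. By the elementary topology of the torus, when suitably
oriented they have the same class $(q,m)$, with $q\ge1$ and $m$ coprime, and
they cut the torus into two annuli.

Map the torus continuously to $\rset/\zset$ so that $\Gamma_-$ goes to $0$,
$\Gamma_+$ goes to $1/2$, and the two open annuli go to $(0,1/2)$ and
$(1/2,1)$. This map has degree zero on the class $(q,m)$ and degree $\pm1$
on a loop that crosses each annulus once. Changing its sign if necessary and
lifting it, we obtain a continuous function $\nu$ on $\rset^2$ such that
$\nu-(qx-mt)$ is periodic and
$$
   v<\sigma_-\ \mbox{ where }\nu\in\zset,\qquad
   v>\sigma_+\ \mbox{ where }\nu\in\zset+\tfrac12 .
$$

Let $|\theta|\le\sigma_+-\sigma_-$. Choose $\sigma$ so that both $\sigma$
and $\sigma-\theta$ lie in $[\sigma_-,\sigma_+]$. For $n\in\zset$ put
$$
   W=n\theta+\begin{cases}
      \min\{S_1,\ S_2+\sigma\}, & n\le\nu\le n+\frac12,\\
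      \min\{S_1+\theta,\ S_2+\sigma\}, & n+\frac12\le\nu\le n+1,
   \end{cases}
$$
$$
   Z=n\theta+\begin{cases}
      \max\{S_1,\ S_2+\sigma-\theta\}, & n\le\nu\le n+\frac12,\\
      \max\{S_1,\ S_2+\sigma\}, & n+\frac12\le\nu\le n+1 .
   \end{cases}
$$
Recall that $S_1-S_2=v$. Near the set $\nu=n$, the formulas on both sides
give $W=S_1+n\theta$ and $Z=S_2+\sigma+(n-1)\theta$. Near the set
$\nu=n+\frac12$ they give $W=S_2+\sigma+n\theta$ and $Z=S_1+n\theta$. So $W$
and $Z$ are well defined and continuous. Locally $W$ is a minimum of
solutions of~(\ref{HJE}), hence a supersolution. Likewise $Z$ is a
subsolution.

A translation of $(t,x)$ by $(j,i)\in\zset^2$ adds $qi-mj$ to $\nu$. It
therefore adds $ai-hj+\theta(qi-mj)$ to both $W$ and $Z$. In other words,
each of them differs from
$$
   (a+\theta q)x-(h+\theta m)t
$$
by a periodic function. The value $H(a+\theta q)$ exists by theorem~I. By
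lemma~\ref{l:comp}, $W$ shows that it is at least $h+\theta m$, and $Z$
shows that it is at most $h+\theta m$.

Thus $H$ is affine with slope $m/q$ for $|a'-a|\le q(\sigma_+-\sigma_-)$. In
particular $m/q=H'(a)$ does not depend on $\sigma_\pm$. Letting
$\sigma_+-\sigma_-\to d$ and using the continuity of $H$, we
obtain~(\ref{lock}). Theorem~II is proved.

\section{Comparison with the convex theory}

Under the hypotheses of~\cite{S}, $H_0$ is superlinear, so
assumptions~$(A)$ hold. In that setting the rotation number is
$\omega(a)=\lim x_n/n$ for a sequence $\{x_n\}$ such that
$S^a(n,x_n)-S^a(0,x_0)$ equals the minimal action between $(0,x_0)$ and
$(n,x_n)$; see~\cite[sections~5 and~6]{S}. By the Lax--Ole\u\i nik formula,
$S^{a'}(n,x_n)-S^{a'}(0,x_0)$ does not exceed this action for any $a'$.
Dividing by $n$ and letting $n\to\infty$, we get
$$
   H(a')\ge H(a)+\omega(a)(a'-a).
$$
If~(\ref{lock}) holds, then $\omega(a)=m/q$. So theorem~II contains the
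uniqueness theorem of~\cite{S}. It also gives uniqueness at the endpoints of
every maximal interval on which $H$ is affine.

To see that the radius in~(\ref{lock}) is optimal, let $c=m/q$ be any
irreducible fraction and put
$$
   H_0(p)=\frac{p^2}2,\qquad \chi=2\pi(qx-mt),\qquad U=-\frac12\sin^2\chi .
$$
For $a=c$ the functions $s^a=\pm(\cos\chi)/(2\pi q)$ are classical solutions
of~(\ref{cell}) with $h=c^2/2$. For this pair $qd=2/\pi$. On the other hand,
for every $E>0$ there are classical solutions~(\ref{Sa}) with
$S_x=c\pm\sqrt{2E+\sin^2\chi}$, and their mean slopes $a'$ satisfy
$H(a')=ca'-c^2/2+E$. As $E$ varies, these mean slopes fill the set
$|a'-c|>2/\pi$. Hence the equality in~(\ref{lock}) fails for every $a'$ with
$|a'-a|>qd$.

\end{document}
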